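# Shock interactions, bounded variation and the universal shock profile for the Burgers–Hilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the interaction of any finite number of shocks for the Burgers–Hilbert equation, including simultaneous collisions. We then remove all structural assumptions. Every entropy solution with $L^2$ data has locally bounded variation at positive times and satisfies an Oleinik inequality with a $\log^2$ loss. Along each of its shock curves it has the profile $\frac2\pi|x|\log|x|$, in the $L^1$ sense in time.

## 1. Introduction and results

We consider
$$u_t+(u^2/2)_x=Hu,\qquad u(0)=u_0\in L^2(\mathbb R),\qquad Hg(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(x-z)}z\,dz. \tag{1.1}$$
An *entropy solution* is a function $u\in C([0,\infty);L^2)$ satisfying Kruzhkov's inequalities with source $Hu$. We write $Du$ for the distributional $x$-derivative and put
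$$\varphi(x)=\tfrac2\pi|x|\log|x|.$$

### Previous results

* Bressan and Nguyen [BN] constructed global entropy solutions, bounded for $t>0$. De Nitti [DN] recently proved their uniqueness. To my knowledge, no bound on their variation is known. Ftaka and Nguyen [FN] obtain an Oleinik-type estimate and fractional BV bounds for integrable kernels, a class that excludes $H$.
* Bressan and Zhang [BZ] constructed local one-shock solutions of the form $\varphi(x-y(t))$ plus a piecewise $H^2$ function. Krupa and Vasseur [KV] proved their stability.
* Bressan, Galtung, Grunert and Nguyen [BGGN, Theorems 2.1 and 6.1] described one collision of two shocks, for data equal to a prescribed corrector plus a piecewise $H^2$ function.
* Bociu, Ftaka, Nguyen and Schino [BFNS] treated general fluxes and kernels, with non-interacting shocks and initial cusps $|x|^\alpha$, $\alpha>3/4$. They left the best lower bound on $\alpha$ open.

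### New results

The first theorem extends [BGGN] to any number of shocks and any pattern of collisions. The data need not be prepared, and cusps of every order $\alpha=1-\beta>0$ are allowed. For a finite set $\Sigma(t)$ put $d(t,x)=\min\{1,\operatorname{dist}(x,\Sigma(t))\}$. The *strength* of a jump is $u(x-)-u(x+)$.

**Theorem 1.** Let $0<\beta<1$ and $\Sigma(0)=\{\bar y_1<\dots<\bar y_n\}$. Let $u_0\in H^2_{\rm loc}(\mathbb R\setminus\Sigma(0))$ have a jump of strength at least $\sigma_0>0$ at each $\bar y_i$, and suppose
$$\|u_0\|_2+\|u_0\|_\infty\le A,\qquad |u_0'|\le Ad^{-\beta},\qquad \|u_0''\|_{L^2(d\ge\delta)}\le A\delta^{-\beta-1/2}\quad(0<\delta\le1).\tag{1.2}$$
There are $T,C>0$, depending only on $n,A,\beta,\sigma_0$ and not on the gaps between the jumps, such that the entropy solution has the following properties on $[0,T]$.

**(a)** There are Lipschitz curves $y_1\le\dots\le y_n$ issuing from the $\bar y_i$, which stay together once they meet. They are shocks of strength at least $\sigma_0/2$. Outside $\Sigma(t)=\{y_i(t)\}$ the function $u(t)$ is $H^2_{\rm loc}$, and
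$$|u_x|\le C\big[(d+t)^{-\beta}+\log(e/d)\big],\qquad \|u_{xx}(t)\|_{L^2(d\ge\delta)}\le C\big[(\delta+t)^{-\beta-1/2}+\delta^{-1/2}\big].\tag{1.3}$$

**(b)** Suppose exactly $m\ge1$ distinct shocks arrive at $(t_0,x_0)$, with $0<t_0<T$. Relabel them $y_1<\dots<y_m$, with strengths $\sigma_j(t)$, and let $y(t),\sigma(t)$ describe the outgoing shock. For $t\le t_0$ put
$$\Phi=\sum_{j=1}^m\kappa_j\,\varphi(x-y_j(t)),\qquad \kappa_j=\frac{\sigma_j}{\sigma_j+2\sum_i\sigma_i},\tag{1.4}$$
where $i$ runs over the shocks strictly between $x$ and $y_j$. At $t=t_0$ take the limit from below. For $t\ge t_0$ and $\pm(x-y(t))>0$ put
$$\Phi=\varphi(x-y)+(c^\pm-1)\,\varphi\big(|x-y|+\tfrac12\sigma(t)(t-t_0)\big),\tag{1.5}$$
where, with strengths evaluated at $t_0-$,
$$c^-=\sum_j\frac{\sigma_j}{\sigma_j+2\sum_{i<j}\sigma_i},\qquad c^+=\sum_j\frac{\sigma_j}{\sigma_j+2\sum_{i>j}\sigma_i}.$$
Then, for some open interval $I\ni x_0$, the function $(u-\Phi)(t)$ is bounded in $(H^2\cap W^{1,\infty})(I\setminus\Sigma(t))$, uniformly for $t$ near $t_0$. Formula (1.5) also holds at $t_0=0$ if, on the two sides of each jump, $u_0$ is locally $c^\pm\varphi(x-\bar y_i)$ plus an $H^2$ function, with arbitrary constants $c^\pm$.

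**(c)** Collisions of exactly $m$ shocks occur for every $m$. They occur with $\|u_0\|_2$ bounded independently of $m$ and with $c^\pm$ arbitrarily close to $\sum_{j=1}^m(2j-1)^{-1}$.

For $m=2$ these are the correctors of [BGGN]. The next two theorems are global in time and assume only $u_0\in L^2$.

**Theorem 2.** For every $t>0$, $u(t)\in BV_{\rm loc}$, and the positive part of $Du(t)$ is a function $(u_x)_+$. For every unit interval $I$, every $1\le p<\infty$ and every $0<h\le1$,
$$|Du(t)|(I)\le C(1+t^{-1}),\qquad \|(u_x)_+(t)\|_{L^p(I)}\le C(t^{-1}+p^2),\tag{1.6}$$
$$u(t,x+h)-u(t,x)\le Ch\big(t^{-1}+\log^2(e/h)\big).\tag{1.7}$$
Here $C$ depends only on an upper bound for $\|u_0\|_2$.

The exponent $2$ cannot be replaced by $1$. Indeed, in Theorem 1(c) we have $u(t_0,x_0-)-u(t_0,x_0-h)\sim\frac2\pi c^-h\log(1/h)$, and $c^-$ is unbounded. I do not know whether an intermediate exponent is possible.

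A *shock curve* is a Lipschitz curve $y:[a,b]\to\mathbb R$, $a>0$, along which the strength $\sigma=u^--u^+$ is bounded below by a positive constant. Here $u^\pm(t)=u(t,y(t)\pm)$.

**Theorem 3.** Every discontinuity of $u$ at a positive time is the initial point of a shock curve. On every shock curve, for both signs,
$$\frac{u(t,y(t)\pm h)-u^\pm(t)}{h\log h}\longrightarrow\frac2\pi\quad\text{in }L^1_{\rm loc}(a,b)\quad\text{as }h\downarrow0.$$

By Theorem 1(b), this convergence need not hold at every time.

The obstacle to a BV estimate is that $H(Du)$ is not integrable. We estimate it only on characteristics that survive until the time $t$ of observation. At time $s$ these see slopes of order at most $1/(t-s)$, at all scales and in an averaged sense. A Calderón–Zygmund decomposition at that level then gives a bound that is integrable in $s$.

## 2. The regularized equation

For $0<\varepsilon<1$ let
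$$K(x)=\frac1\pi\Big(\frac x{x^2+\varepsilon^2}-\frac x{x^2+\varepsilon^{-2}}\Big).$$
This kernel is odd, and it is integrable together with all its derivatives. Its Fourier multiplier is bounded by $1$ and tends to that of $H$. Uniformly in $\varepsilon$ we have $|K^{(k)}(x)|\le C_k|x|^{-1-k}$. Hence convolution with $K$ is uniformly of weak type $(1,1)$, and its $L^p$ norm is at most $C\max\{p,(p-1)^{-1}\}$ [S, Ch. II].

Take compactly supported data $u_0^\varepsilon\to u_0$ in $L^2$. They are smooth, except in §6, where they are piecewise smooth with downward jumps. Kruzhkov's theory and a contraction in $L^1$ give a global BV entropy solution of
$$u_t+(u^2/2)_x=f:=K*u.$$
We omit the superscript $\varepsilon$ until we pass to the limit. Since $K$ is odd, $\|u(t)\|_2$ is nonincreasing. The source $f$ is $C^1$, and all its $x$-derivatives are bounded. Constants $C$ are independent of $\varepsilon$ and $p$. Constants $C_\varepsilon$ may depend on $\varepsilon$ and on the time horizon.

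We use two classical facts; see [D] for the theory of generalized characteristics.

* We have $Du\le C_\varepsilon$, so forward generalized characteristics are unique.
* The solutions of $\ddot X=f(s,X)$ with $X(t)=x$ and $\dot X(t)=u(t,x\pm)$ are *genuine* on $(0,t)$, meaning that $u(s,X(s)\pm)=\dot X(s)$ there. Also $\dot X(0)=u(0,X(0))$ if the datum is continuous at $X(0)$.

We use Calderón's maximal function [C],
$$\mathcal W[g](x)=\sup_{h>0}\frac1{h^2}\int_{-h}^h|g(x+z)-g(x)|\,dz,$$
and set $W=\mathcal W[u(s)]$ and $G=\mathcal W[f(s)]$. Note that $|f_x|\le G\le C_\varepsilon$. Put $t_*=\min\{t,1\}$.

**Lemma 1.** Let $X$ be genuine on $(0,t)$.

(i) On time intervals of length at most $1$, $\int(\dot X^2+\ddot X^2)\,ds\le C$. Consequently $\|u(t)\|_\infty\le Ct_*^{-1/2}$, and $|\dot X(s)-\dot X(s')|\le C|s-s'|^{1/2}$ for $|s-s'|\le1$.

(ii) There are functions $0\le P\le C_\varepsilon$ and $0\le N\le C_\varepsilon+4/(t-s)$ such that, along $X$,
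$$W\le6(P+N),\qquad \dot P\le-\tfrac14P^2+6G,\qquad \dot N\ge\tfrac14N^2-6G,$$
with derivatives in the sense of distributions. Moreover $-N\le u_x\le P$ whenever $u_x(s,X(s))$ exists.

*Proof.* For either sign, $w(s,z)=\pm[u(s,X\pm z)-\dot X]$ is an entropy solution on $z>0$ of
$$w_s+(w^2/2)_z=F:=\pm[f(s,X\pm z)-f(s,X)],\qquad w(s,0+)=0.$$

(i) Testing with $(1-z/h)_+$ gives
$$\frac d{ds}\int_0^hu(s,X\pm z)\Big(1-\frac zh\Big)dz=\mp\frac1{2h}\int_0^hw^2dz+\int_0^hf(s,X\pm z)\Big(1-\frac zh\Big)dz.$$
The $L^2$ bounds on $u$ and $f$ therefore give $\int h^{-1}\int_0^hw^2\,dz\,ds\le Ch^{1/2}$. Since $K$ is odd,
$$|\ddot X|\le C+C\sum_\pm\int_0^1\frac{|w|}z\,dz\le C+C\sum_\pm\sum_{h=2^{-k}\le1}\Big(\frac1h\int_0^hw^2\Big)^{1/2}.$$
The right side is bounded in $L^2(ds)$. Finally $\dot X^2\le2\int_0^1w^2+2\|u\|_2^2$.

(ii) Let $\psi_h=6h^{-2}(1-z/h)_+$, so that $\int_0^\infty z\psi_h=1$. Put
$$\alpha_h=\int_0^h w_+\psi_h,\qquad\gamma_h=\int_0^h w\psi_h,\qquad g_h=\int_0^h|F|\psi_h\le6G.$$
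By Cauchy–Schwarz, $\gamma_h^2\le12h^{-3}\int_0^hw^2$, and likewise for $\alpha_h$ with $w_+$. The equation and the entropy inequality for $w_+$ give
$$\dot\gamma_h\le-\tfrac14\gamma_h^2+g_h,\qquad\dot\alpha_h\le-\tfrac14\alpha_h^2+g_h.$$
Since $\gamma_h$ stays finite up to time $t$, Riccati comparison yields
$$-\gamma_h(s)\le\frac4{t-s}+\int_s^tg_h.\tag{2.1}$$

Let $P=\sup\alpha_h$ and $N=\sup(-\gamma_h)_+$, over both signs and all $h$. The differential inequalities hold for finite maxima. They pass to the supremum over rational $h$ by monotone convergence. The bound on $W$ follows from $\int|w|\psi_{2h}=2\alpha_{2h}-\gamma_{2h}$ and $\psi_{2h}\ge\frac34h^{-2}$ on $[0,h]$. The bounds on $u_x$ follow by letting $h\to0$. ∎

## 3. A singular integral estimate

**Lemma 2.** Let $g$ have compact support and total variation $V<\infty$. For $p\ge2$ and $\lambda>0$,
$$\|\mathcal W[K*g]\|_{L^p(\{\mathcal W[g]\le\lambda\})}\le Cp\,\lambda^{1-1/p}V^{1/p}.$$

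*Proof.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Put $F_0=\{\mathcal W[g]\le\lambda\}$, $F=\overline{F_0}$ and $\Omega=\mathbb R\setminus F$. Since $\mathcal W[g]\le C\mathcal M(Dg)$, the set $\Omega$ is bounded and $|\Omega|\le CV/\lambda$.

Averaging between two points of $F_0$ shows that $g$ is $2\lambda$-Lipschitz on $F_0$. Extend $g|_{F_0}$ continuously to $F$ and affinely to the components of $\Omega$, and call the result $g_1$. Then $|g_1'|\le2\lambda$ and $\|g_1'\|_1\le V$. The remainder $b=g-g_1$ satisfies $\int_{x-h}^{x+h}|b|\le3\lambda h^2$ for $x\in F_0$, hence for $x\in F$. In particular $b=0$ a.e. on $F$.

Decompose $\Omega$ into Whitney intervals $I$, with $|I|\le\operatorname{dist}(I,F)\le4|I|$, and put $b_I=b1_I$. Then
$$\|b_I\|_1\le C\lambda|I|^2,\qquad\|b_I\|_\infty\le C\lambda|I|+|Db|(I).$$
Let $\ell_I=\log\big(e+\|b_I\|_\infty/(\lambda|I|)\big)$. Since $\log^pz\le p^pz$ for $z\ge1$,
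$$\Big\|\sum\ell_I1_I\Big\|_p\le Cp(V/\lambda)^{1/p}.\tag{3.1}$$
The $L^r$ bound for $K$ with $r=1+1/\ell_I$ gives
$$\int_{3I}|K*b_I|\le C\ell_I|I|^{1-1/r}\|b_I\|_1^{1/r}\|b_I\|_\infty^{1-1/r}\le C\lambda|I|^2\ell_I.$$

Fix $x\in F$ and $h>0$. If $\operatorname{dist}(x,I)\ge2h$, the bound on $K'$ gives
$$h^{-2}\int_{-h}^h|K*b_I(x+z)-K*b_I(x)|\,dz\le C\lambda|I|^2\operatorname{dist}(x,I)^{-2}.$$
Otherwise $I\subset[x-4h,x+4h]$, $|K*b_I(x)|\le C\lambda|I|$, and
$$\int_{x-h}^{x+h}|K*b_I|\le C\lambda|I|^2\big(\ell_I+\log(10h/|I|)\big)\le C\lambda h|I|\ell_I.$$
Hence, on $F$,
$$\mathcal W[K*g]\le C\Big[\mathcal M(K*g_1')+\lambda\,\mathcal M\Big(\sum\ell_I1_I\Big)+\lambda\Delta\Big],\qquad\Delta(x)=\sum_I\frac{|I|^2}{|I|^2+\operatorname{dist}(x,I)^2}.$$

The first two terms have the required norm, by the $L^p$ bound for $K$ and (3.1). For the Marcinkiewicz sum $\Delta$ and any $\phi\ge0$,
$$\int\Delta\phi\le C\sum|I|\inf_I\mathcal M\phi\le C\int_\Omega\mathcal M\phi\le Cp|\Omega|^{1/p}\|\phi\|_{p'}.$$
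Duality completes the proof. ∎

Define
$$B(s)=1+\|u(s)\|_\infty+\sup_{|I|=1}|Du(s)|(I),$$
and let $B\ge B(s)$. For an interval $I$ with $|I|\le5$, take a cutoff $\chi$ equal to $1$ on its $2$-neighborhood. On $I$ we have $\mathcal W[\chi u]\le W+CB$ and $\mathcal W[K*((1-\chi)u)]\le C\|u\|_2$. Lemma 2 therefore gives
$$\|G\|_{L^p(I\cap\{W\le\lambda\})}\le Cp\,\lambda^{1-1/p}B^{1/p}\qquad(\lambda\ge B).\tag{3.2}$$
Consequently, for every measurable $S\subset I$,
$$\|G\|_{L^p(S)}\le Cp\,\Lambda^{1-\frac1{4p}}B^{\frac1{4p}},\qquad\Lambda=B+\|W\|_{L^{2p}(S)}.\tag{3.3}$$
To see this, split $S$ into $S_0=S\cap\{W\le\Lambda\}$ and $S_k=S\cap\{2^{k-1}\Lambda<W\le2^k\Lambda\}$. Chebyshev's inequality gives $|S_k|^{3/(4p)}\le C2^{-3k/2}$. Apply Hölder's inequality and (3.2), with exponent $4p$ and $\lambda=2^k\Lambda$, and sum over $k$.

## 4. Proof of Theorem 2

### Surviving characteristics

Let $X(s,\xi)$ solve $\ddot X=f(s,X)$ with $X(0)=\xi$ and $\dot X(0)=u_0^\varepsilon(\xi)$, and put $J=X_\xi$. Let $\mathcal A_t$ be the set of $\xi$ for which this curve is genuine on $(0,t)$. For $s<t$ the map $X(s,\cdot)$ is injective on $\mathcal A_t$. Denote its image by $S(s,t)$.

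Let $\xi\in\mathcal A_t$ and $s<t$. Since $u(s)$ is continuous at $X(s,\xi)$, backward characteristics from nearby points have feet near $\xi$. So if $J(s)\ne0$, the inverse function theorem shows that $u(s)$ is smooth near $X(s,\xi)$, with $v:=u_x=\dot J/J$. The bound $v\ge-N$ then prevents $J$ from vanishing before time $t$. Thus
$$J>0,\qquad\dot J=vJ,\qquad\dot v=-v^2+f_x\qquad\text{on }[0,t).\tag{4.1}$$
By Sard's theorem, this extends to $s=t$ for the backward characteristic from almost every point $(t,x)$.

**Lemma 3.** Let $p\ge5$ and $0<\tau\le\min\{t,1/p\}$. Suppose $B(s)\le B$ and $\tau\|u(s)\|_\infty\le1$ on $[t-\tau,t]$. Then for every interval $I$ with $|I|\le3$,
$$\Big(\frac1\tau\int_{t-\tau/2}^{t-\tau/4}\int_{I\cap S(s,t)}W^{2p}\,dx\,ds\Big)^{\frac1{2p}}\le C(\tau^{-1}+B).$$

*Proof.* Consider the $\xi\in\mathcal A_t$ whose characteristics meet $I$ during $[t-\tau,t]$. They stay in an interval of length $5$ during this time. Norms below refer to the measure $\tau^{-1}J\,d\xi\,ds$ on this family, which has mass at most $5$.

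Put $q=2p$ and $\theta=\min\{s-t+\tau,\,t-s\}$. Since $-N\le v\le P$ and $\frac{q-1}4-1\ge\frac q8$, Lemma 1 gives
$$\frac d{ds}(P^{q-1}J)\le\Big(-\frac q8P^q+6qP^{q-2}G\Big)J,\qquad-\frac d{ds}(N^{q-1}J)\le\Big(-\frac q8N^q+6qN^{q-2}G\Big)J.$$
Here we used the BV chain rule; the singular parts of $\dot P$ and $-\dot N$ are nonpositive.

Multiply by $\theta^q$ and integrate. Since $\theta P$ and $\theta N$ are bounded for fixed $\varepsilon$, all integrals are finite and the boundary terms vanish. For $Z=P$ or $Z=N$, Hölder's inequality gives
$$\|\theta Z\|_q^q\le C\|\theta Z\|_q^{q-1}+C\|\theta Z\|_q^{q-2}\|\theta^2G\|_p.$$
So $Y=\|\theta W\|_q$ satisfies $Y^2\le C+C\|\theta^2G\|_p$. Applying (3.3) at each time gives $\|\theta^2G\|_p\le Cp\tau(\tau B+Y)$. Since $p\tau\le1$, we conclude that $Y\le C(1+\tau B)$. ∎

### Closing the estimate

Combine Lemma 3 with (3.3), for each $\tau_k=2^{-k}\tau$. This gives
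$$\int_{t-\tau/2}^t\|G\|_{L^p(I\cap S(s,t))}\,ds\le Cp\sum_{k\ge0}\big[(\tau_kB)^{\frac1{4p}}+\tau_kB\big]\le Cp^2(1+\tau B).$$
Let $\vartheta=(1+2(s-t)/\tau)^2$ on $[t-\tau/2,t]$. By (4.1),
$$\frac d{ds}\big(\vartheta v_+J^{1/p}\big)\le\big(\dot\vartheta v_+-\tfrac12\vartheta v_+^2+G\big)J^{1/p}\le(8\tau^{-2}+G)J^{1/p}.$$
Integrate along the characteristics ending in a unit interval $I$, and take the $L^p(d\xi)$ norm. We obtain
$$\|(u_x)_+(t)\|_{L^p(I)}\le C\tau^{-1}+Cp^2(1+\tau B).\tag{4.2}$$

For any finite $T$, the number $\mathcal B=\sup_{t\le T}t_*B(t)$ is finite. Take $p=5$ and $\tau=\kappa t_*$, which is admissible for small $\kappa$ by Lemma 1(i). Since $|Du|(I)\le2\int_I(u_x)_++2\|u\|_\infty$, inequality (4.2) gives
$$\mathcal B\le C/\kappa+C\kappa\mathcal B.$$
Fixing $\kappa$ small, we get $\mathcal B\le C$, independently of $T$ and $\varepsilon$.

Now (4.2) with $\tau=\kappa\min\{t_*,1/p\}$ proves (1.6) for the approximations when $p\ge5$. Smaller $p$ follow by Hölder's inequality. The choice $p=\log(e/h)$ gives (1.7).

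### Passage to the limit

By these bounds and the equation, $u^\varepsilon$ is uniformly Lipschitz in time with values in $L^1_{\rm loc}$, away from $t=0$. The family is thus precompact in $C_{\rm loc}((0,\infty);L^2_{\rm loc})$. Let $u$ be a limit.

We have $K*u^\varepsilon(t)\to Hu(t)$ in $L^2_{\rm loc}$, because the region $|x|>R$ contributes $O(R^{-1/2})$. So $u$ satisfies the entropy inequalities, as well as (1.6) and (1.7). The equation gives $u(t)\rightharpoonup u_0$ as $t\to0$. This convergence is strong, since $\|u(t)\|_2\le\|u_0\|_2$.

Let $\chi_R$ be a cutoff vanishing on $[-R,R]$ and equal to $1$ outside $[-2R,2R]$. The entropy $u^2$ gives
$$\sup_{t\le T}\|\chi_Ru(t)\|_2^2\le\|\chi_Ru_0\|_2^2+\frac CR\int_0^T\|u\|_3^3\,dt+C\int_0^T\|\chi_Ru\|_2\,dt.$$
The right side tends to $0$ as $R\to\infty$. Hence $u\in C([0,\infty);L^2)$, and $u$ is an entropy solution.

### Uniqueness

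Uniqueness is De Nitti's theorem [DN]. For completeness we give a short proof with the same ingredients: Kato's inequality, a logarithmic estimate for $H$, and Osgood's lemma.

The difference $w=u-\tilde u$ of two entropy solutions satisfies Kato's inequality
$$|w|_t+\big(\tfrac12(u+\tilde u)|w|\big)_x\le|Hw|.$$
Let $\psi=(1+x^2)^{-3/8}$, $w_R=R^{1/2}w(t,R\,\cdot)$ and $m=\int\psi|w_R|$. On a bounded time interval, $\|w_R\|_2$ and $m$ are bounded. Since $\psi$ is an $A_1$ weight, $H$ is of weak type $(1,1)$ for $\psi\,dx$ [HMW]. Also $\int_E\psi\le C\min\{|E|,|E|^{1/4}\}$. Hence
$$\int_{\{|Hw_R|>\lambda\}}\psi\le C\min\{\lambda^{-1/2},\,m/\lambda,\,\lambda^{-2}\},\qquad\text{so}\qquad\int\psi|Hw_R|\le Cm\log(C/m).$$
Testing Kato's inequality gives $m(t)\le CR^{-3/2}+C\int_0^tm\log(C/m)$. Therefore $m(t)\le CR^{-\frac32e^{-Ct}}$. For small $t$ it follows that $\int\psi(x/R)|w|=R^{1/2}m\to0$, so $w=0$. Iteration proves uniqueness, and Theorem 2 follows. ∎

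## 5. Proof of Theorem 3

In this section $u$ is the limit, while $f,G,W,v,J$ and $S$ refer to $u^\varepsilon$. Constants may depend on the solution and on the shock.

By (1.7), a point value of $u^\varepsilon(t)$ is at most its mean over a short interval on the left, and at least its mean over a short interval on the right, up to errors that vanish with the length. We call this *comparison with means*. It implies that $u^\varepsilon(t,x)\to u(t,x)$ at continuity points of $u(t)$.

### Step 1. Jumps persist

Suppose $u(t_0)$ jumps at $x_0$ from $u^-$ to $u^+=u^--\bar\sigma$. Let $X$ be genuine for $u^\varepsilon$ up to time $t_0+r$, and take $h=r^{3/2}$. Since $g_h\le C(h^{-1}|\ddot X|+h^{-3/2})$, inequality (2.1) gives $-h\gamma_h(t_0)\le Cr^{1/4}$ for both signs.

Adding the two inequalities, the weighted mean of $u^\varepsilon(t_0)$ on $[X-h,X]$ exceeds that on $[X,X+h]$ by at most $Cr^{1/4}$. For small $r$, and then small $\varepsilon$, this forces $|X(t_0)-x_0|\ge ch$.

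Now use comparison with means and Lemma 1(i), and let $\varepsilon\to0$. On a fixed neighborhood of $x_0$, every value of $u(t_0+r)$ is within $\bar\sigma/4$ of $u^-$ or of $u^+$. The first case occurs at the left end and the second at the right end. As there are no upward jumps, there is exactly one transition point $y(t_0+r)$, with strength at least $\bar\sigma/2$. It is Lipschitz in time because $u$ is Lipschitz with values in $L^1_{\rm loc}$.

### Step 2. The source near a shock

Fix a shock curve with $\sigma\ge\sigma_0>0$. The Rankine–Hugoniot condition gives $u^\pm-\dot y=\mp\sigma/2$ a.e. Put
$$d=|x-y(s)|,\qquad k=\frac2\pi\operatorname{sgn}(x-y)\log d,\qquad \mathcal E=\Big|f_x-\frac2\pi\,\frac{u^\varepsilon-\dot y}d\Big|.$$
Along characteristics, $\mathcal E=|f_x-\dot k|$. For a fixed $\Gamma>1$ let
$$\mathcal I^\varepsilon(\ell,h)=\int_a^b\int_{S(s,s+\ell)\cap\{h/\Gamma\le d\le\Gamma h\}}\mathcal E\,dx\,ds.$$
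We claim that, for small $\ell\le h$,
$$\mathcal I^\varepsilon(\ell,h)\le C(h/\ell)^{1/2},\qquad\text{and that}\qquad\lim_{\ell\to0}\limsup_{\varepsilon\to0}\mathcal I^\varepsilon(\ell,\ell)=0.\tag{5.1}$$

Apply Lemma 3 with $\tau=2\ell$ and $p=1/\tau$ on $O(1/\ell)$ time windows covering $[a,b]$. On the set $\{(s,x):x\in S(s,s+\ell),\ d\le1\}$ we get
$$\iint W^{1/\ell}\le C(C_1/\ell)^{1/\ell}.$$
By (3.3), $\|G\|_2\le C/\ell$ on the same set. The subset where $W>2C_1/\ell$ has measure at most $C2^{-1/\ell}$. Since $\mathcal E\le G+C/d$, its contribution to $\mathcal I^\varepsilon$ is $O(\ell)$.

On the rest of the domain of integration, (3.2) gives $\|\mathcal E(s)\|_2\le C\ell^{-1/2}$ for a.e. $s$. Cauchy–Schwarz proves the first claim.

By this $L^2$ bound and Fatou's lemma, the second claim follows once we show, for a.e. $s$ and every $\eta>0$,
$$\lim_{\ell\to0}\limsup_{\varepsilon\to0}\ \ell^{-1}\big|\{x:\ell/\Gamma\le d\le\Gamma\ell,\ \ell\mathcal E>\eta\}\big|=0.\tag{5.2}$$
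Choose $r_1\asymp\ell^2$ and $r_2\asymp\ell^{1/2}$ so that $y\pm r_i$ are continuity points of $u(s)$. Split $Du^\varepsilon(s)=\mu_1+\mu_2+\mu_3$ according to $d<r_1$, $r_1\le d<r_2$ and $d\ge r_2$. Then $f_x=\sum K*\mu_i$. For $d\asymp\ell$, in the iterated limit:

* We have $\mu_1(\mathbb R)\to-\sigma$ and $\|\mu_1\|\le C$. Hence $K*\mu_1=-\frac\sigma{\pi(x-y)}+o(1/\ell)$.
* We have $\mu_2(\mathbb R)\to0$, and $\mu_2^+(\mathbb R)\le Cr_2^{1/2}$ by (1.6). Hence $\|\mu_2\|\to0$. By the weak $(1,1)$ bound, $\ell|K*\mu_2|>\eta/2$ only on a set of measure $o(\ell)$.
* Integration by parts gives $|K*\mu_3|\le C/r_2=o(1/\ell)$.
* Since $\|\mu_2\|\to0$, we have $u^\varepsilon\to u^\pm$ uniformly on the two sides. Hence $\frac2\pi(u^\varepsilon-\dot y)/d=-\frac\sigma{\pi(x-y)}+o(1/\ell)$.

This proves (5.2), and with it (5.1).

### Step 3. An upper bound for the slope

Fix $a'\in(a,b)$ and put $L=\log(1/h)$. By comparison with means there is $\rho>0$ with the following property. For each small $h$ and all sufficiently small $\varepsilon$, characteristics satisfy $\dot d\le-\sigma_0/4$ wherever $h/2\le d\le\rho$.

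Fix a small $\tau\le a'-a$, independent of $h$. For $t\in[a',b]$ and $t-\tau\le s\le t$, let $E_t(s)$ be the backward image at time $s$ of $\{x:h/2<d(t,x)<h\}$. On this set $d\asymp h+t-s$.

By (4.1), $\frac d{ds}[(v-k)J]=(f_x-\dot k-kv)J$. When $v>k$ we have $-kv\le|k|(v-k)$. Thus
$$\frac d{ds}\big[(v-k)_+J\big]\le\mathcal EJ+|k|(v-k)_+J,\qquad\int_{t-\tau}^t|k|\,ds\le C.$$
A linear cutoff in time and Gronwall's inequality give
$$\int_{E_t(t)}(v-k)_+\,dx\le C\int_{t-\tau}^t\int_{E_t(s)}\big(\mathcal E+v_++|k|\big)\,dx\,ds.$$

Integrate in $t$. For fixed $(s,x)$, the set of $t$ with $x\in E_t(s)$ has measure at most $Ch$, because $\dot d\le-\sigma_0/4$. So $v_++|k|$ contributes $O(h)$.

For $\mathcal E$, split into the ranges $\ell\le t-s<2\ell$, with $\ell=2^jh$ and $j\in\mathbb Z$. In each range the set of relevant $t$ has measure at most $C\min\{h,\ell\}$. The total is therefore at most
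$$C\sum_{\ell\le h}\ell\,\mathcal I^\varepsilon(\ell,h)+Ch\sum_{h<\ell\le\tau}\mathcal I^\varepsilon(\ell,\ell).$$
By (5.1), its upper limit as $\varepsilon\to0$ is $o(hL)$.

Pass to the limit by lower semicontinuity, and sum over $h,h/2,h/4,\dots$. We get
$$\int_{a'}^b(Du-k\,dx)_+(\{0<d<h\})\,dt=o(hL).$$
Define $Q_h^\pm=\pm[u(t,y\pm h)-u^\pm]/(hL)$. The integral of $k$ over the interval $I_h^\pm$ between $y$ and $y\pm h$ is $\mp\frac2\pi h(L+1)$. Hence
$$\int_{a'}^b\big(Q_h^\pm\pm\tfrac2\pi\big)_+\,dt\to0.\tag{5.3}$$

### Step 4. The matching lower bound

With $\delta=u(t,y\pm h)-u^\pm$, the balance law on $I_h^\pm$ reads
$$\pm\Big(\frac d{dt}\int_{I_h^\pm}u-\int_{I_h^\pm}Hu\Big)=\pm\frac\sigma2\delta-\frac{\delta^2}2\le\frac\sigma2hL\,Q_h^\pm.$$
After division by $hL$, the time derivative tends to $0$ in distributions. Near $y$,
$$Hu(x)=\frac1\pi\int_{|z-y|<1}\log|x-z|\,Du(dz)+O(1).$$
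Moreover $(hL)^{-1}\int_{I_h^\pm}\log|x-z|\,dx\to-1_{\{z=y\}}$ boundedly. So $(hL)^{-1}\int_{I_h^\pm}Hu\to\sigma/\pi$ boundedly in $t$.

It follows that $\liminf\int\phi\,\sigma\,(Q_h^\pm\pm\frac2\pi)\,dt\ge0$ for every test function $\phi\ge0$ on $(a',b)$. Together with (5.3), this gives $Q_h^\pm\to\mp\frac2\pi$ in $L^1_{\rm loc}$, which is the assertion. ∎

## 6. Proof of Theorem 1

We use an idea of [BZ]: backward characteristics leave the shocks transversally, so it suffices to estimate $H^2$ norms away from the shocks.

### Part (a)

Approximate $u_0$ by freezing it at its one-sided limits very close to the jumps, cutting off at infinity, and mollifying away from the jumps. The data $u_0^\varepsilon$ then have the same jumps and satisfy (1.2) with $CA$ in place of $A$. We again drop $\varepsilon$.

Let $y_i$ be the forward generalized characteristic from $\bar y_i$. By forward uniqueness, backward characteristics from $x\notin\Sigma(t)$ never meet any $y_i$.

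**Transversality.** By Lemma 1(i), $u$ changes by at most $Ct^{1/2}$ along these characteristics. Hence $|u|\le C$ for $t\le1$. The continuous part of the datum is uniformly $C^{1-\beta}$. So there are small $\rho$ and $T$ such that
$$u(t,x')-u(t,x)\le\tfrac18\sigma_0-\sigma_0\,\#\{i:x<y_i(t)<x'\}\tag{6.1}$$
for $t\le T$ and $x,x'\notin\Sigma(t)$ with $0<x'-x\le2\rho$.

Each $y_i$ is therefore a shock of strength at least $\frac78\sigma_0$. By (6.1) and the Rankine–Hugoniot condition, characteristics and other shocks within distance $\rho$ approach it at speed at least $\sigma_0/4$. Thus the backward characteristics from $(t,x)$ satisfy
$$d(s,X(s))\ge c\,\big(d(t,x)+t-s\big).\tag{6.2}$$

**Bootstrap.** The function $\mathcal F(s)=\sup_xd\,|f_x|$ is continuous. Assume $\mathcal F\le2C_0$ on $[0,t]$, where $C_0$ is determined below.

Let $Z\ge0$ be the difference of two backward characteristics from the same component of $\mathbb R\setminus\Sigma(t)$. By (6.2),
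$$|\dot Z(0)|\le Ct^{-\beta}Z(0),\qquad|\ddot Z(s)|\le CC_0(t-s)^{-1}Z(s).$$
Integrating twice gives $|Z(s)-Z(0)|\le CT^{1-\beta}Z(0)+CC_0T\max Z$. For small $T$, then, $\frac12Z(0)\le Z\le2Z(0)$.

Thus no new shock forms, $\frac12\le J\le2$, and $u(t)$ is smooth outside $\Sigma(t)$. Along characteristics,
$$\frac d{ds}(Ju_x)=Jf_x,\qquad\frac d{ds}(J^3u_{xx})=J^3f_{xx}.\tag{6.3}$$
The first identity and (6.2) give the first bound in (1.3).

In the rest of the bootstrap, constants are independent of $C_0$. Put $E(s,\delta)=\|u_{xx}(s)\|_{L^2(d\ge\delta)}$. Take a cutoff $\zeta$ that vanishes for $d<\delta/4$ and equals $1$ for $d>\delta/2$, with $|\zeta^{(k)}|\le C\delta^{-k}$. Interpolation on intervals of length $\delta/8$, together with $|u|\le C$, gives
$$\|(\zeta u)_{xx}\|_2\le C\big(E(s,\delta/8)+\delta^{-3/2}\big).$$
Also $\|(1-\zeta)u\|_1\le C\delta$ and $\|K''\|_{L^2(|x|>\delta/2)}\le C\delta^{-5/2}$. Hence
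$$\|f_{xx}(s)\|_{L^2(d\ge\delta)}\le C\big(E(s,\delta/8)+\delta^{-3/2}\big).$$
By (6.2) and (6.3),
$$E(t,\delta)\le C(\delta+t)^{-\beta-1/2}+C\delta^{-1/2}+C\int_0^tE\big(s,c(\delta+t-s)\big)\,ds.$$

Let $C_*$ be the best constant in the second bound of (1.3) on $[0,t]$. It is finite for fixed $\varepsilon$. The last inequality gives $C_*\le C+CTC_*$, so $C_*\le C$ for small $T$. In particular $E(s,\delta)\le C\delta^{-3/2}$.

Finally, let $\delta=d(s,x)$. Take a cutoff $\chi$ equal to $1$ within $\delta/4$ of $x$ and supported within $\delta/2$ of $x$. The Gagliardo–Nirenberg inequality gives
$$|f_x(s,x)|\le C\delta^{-1}+C\|\chi u\|_2^{1/4}\|(\chi u)_{xx}\|_2^{3/4}\le C\delta^{-1}.$$
This bound also holds at $s=0$, by (1.2). Choose $C_0$ to be this last constant, and then choose $T$. The bootstrap closes.

**The limit.** Along a subsequence, the curves converge uniformly and $u^\varepsilon$ converges locally uniformly away from them. As in §4, the limit is the entropy solution. It inherits (1.3) and (6.1), and hence (6.2). Since nearby distinct shocks approach each other, curves that have met stay together. This proves (a).

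### Part (b)

Now $u$ is the limit solution. Choose $t_1\in(0,t_0)$ close to $t_0$, with no collisions in $[t_1,t_0)$. Take $(t,x)$ so close to $(t_0,x_0)$ that $t-t_1$ is bounded below. We may also assume that, on $[t_1,t]$, the backward characteristic $X$ stays within $\rho$ of the shocks through $(t_0,x_0)$ and away from all others.

**Regularity.** For $s\ge t_1$, (1.3) implies
$$|u_x|\le Cd^{-1/4},\qquad E(s,\delta)\le C\delta^{-3/4}.\tag{6.4}$$
In particular the pointwise derivative $u_x$ is bounded in $L^2(\mathbb R)$. Let $g$ be its Hilbert transform. Summing over distinct shocks,
$$(Hu)_x=g-\frac1\pi\sum_j\frac{\sigma_j}{x-y_j}.\tag{6.5}$$
With $\zeta$ as above, $\|(\zeta u_x)_x\|_2\le C\delta^{-3/4}$ and $\|(1-\zeta)u_x\|_1\le C\delta^{3/4}$. This gives the first of the bounds
$$\|g_x\|_{L^2(d\ge\delta)}\le C\delta^{-3/4},\qquad|g|\le Cd^{-1/2},\qquad|Hu|\le C\log(e/d).\tag{6.6}$$
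The second follows from Sobolev's inequality, and the third by integrating (6.5).

Normalize $J(s)=\exp\big(-\int_s^tu_x\big)$ along $X$. By (6.2), both $|\ddot X|$ and $|u_x(s,X)|$ are at most $C(t-s)^{-1/4}$. So $\dot X$ and $J$ are uniformly $C^{3/4}$.

Two points in the same region between shocks can be joined by a backward characteristic and a horizontal segment. Hence $u$ is $C^{3/4}$ in each region. The strengths and speeds of the shocks are therefore $C^{3/4}$ on each side of $t_0$.

**The singular terms.** Away from the shocks the velocity $u$ is locally Lipschitz. So (6.3) holds along almost every characteristic, with $f=Hu$. Integrate its second identity from $t_1$ to $t$.

By (6.2), the initial term is bounded in $L^2(dx)$. The contribution of $g_x$ has norm at most $C\int_{t_1}^t(t-s)^{-3/4}ds$. Thus, up to terms bounded in $L^2$,
$$u_{xx}(t,x)=\frac1\pi\int_{t_1}^t\sum_j\frac{J^3\sigma_j}{r_j^2}\,ds,\qquad r_j=|X-y_j|.$$
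Consider one shock, on an interval $[s_1,s_2]$ with no collision in its interior. There $-\dot r_j\ge\sigma_0/4$, and $a_j=J^3\sigma_j/(\pi|\dot r_j|)$ is $C^{3/4}$. Freezing $a_j$ at $s_2$ gives
$$\int_{s_1}^{s_2}\frac{a_j|\dot r_j|}{r_j^2}\,ds=a_j(s_2)\Big(\frac1{r_j(s_2)}-\frac1{r_j(s_1)}\Big)+O\big(r_j(s_2)^{-1/4}\big).\tag{6.7}$$
The error is $O(d(t,x)^{-1/4})$, so it is bounded in $L^2$.

**Times $t\le t_0$.** By the Rankine–Hugoniot condition and (6.4),
$$|\dot r_j(t)|=\tfrac12\sigma_j+\sum_i\sigma_i+O(r_j^{3/4}),$$
with the sum as in (1.4). So $a_j(t)=\frac2\pi\kappa_j+O(r_j^{3/4})$. Also $r_j(t_1)$ is bounded below. Since $\varphi''(x)=\frac2{\pi|x|}$, formula (6.7) shows that $u_{xx}-\Phi_{xx}$ is bounded in $L^2$.

**Times $t>t_0$.** Put $r=|x-y(t)|$ and $r_0=|X(t_0)-x_0|$. Then $r_0\asymp r+t-t_0$, and
$$J(t_0)=1+O(r_0^{3/4}),\qquad r_0=r+\tfrac12\sigma(t)(t-t_0)+O(r_0^{7/4}).$$
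Up to terms bounded in $L^2$, the incoming shocks contribute $\frac2\pi c^\pm/r_0$, and the outgoing shock contributes $\frac2\pi(1/r-1/r_0)$. Their sum is $\Phi_{xx}+O(r^{-1/4})$, with $\Phi$ as in (1.5).

**First derivatives.** Integrate $\frac d{ds}u_x=-u_x^2+(Hu)_x$ along $X$. The terms $u_x^2$ and $g$ are $O((t-s)^{-1/2})$, so they contribute $O(1)$. Freezing coefficients as in (6.7), each shock contributes
$$\operatorname{sgn}(X-y_j)\,\frac{\sigma_j}{\pi|\dot r_j|}(s_2)\,\log\frac{r_j(s_2)}{r_j(s_1)}+O(1).$$
The same evaluation of the coefficients gives $u_x=\Phi_x+O(1)$.

**The case $t_0=0$.** The stated data satisfy (1.2) with $\beta=1/4$, so (6.4) holds down to $s=0$. Integrate from $0$. The initial term $J(0)^3u_0''(X(0))$ equals $\frac2\pi c^\pm/r_0$ up to terms bounded in $L^2$, and it replaces the incoming shocks. The first derivative is treated in the same way. This proves (b).

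### Part (c)

Let $m\ge2$, and let $\lambda$ range over the simplex $\{\lambda_i\ge0,\ \sum_{i=1}^{m-1}\lambda_i=1\}$. Fix a smooth cutoff equal to $1$ near $0$. Multiply it by the step function that decreases from $1$ to $0$ in steps of size $1/m$, located at $\bar y_1=0$ and $\bar y_{i+1}=\bar y_i+\eta\lambda_i$. Coinciding steps form a single jump.

Part (a) applies uniformly in $\lambda$ and in small $\eta$. Each gap $y_{i+1}-y_i$ closes at a rate bounded above and below, so it vanishes at a time $t_i(\lambda)\asymp\eta\lambda_i$, which is less than $T$ for small $\eta$.

By compactness and uniqueness, the solution depends continuously on $\lambda$ in $L^1_{\rm loc}$. By (6.1), a limit of curves $y_i$ lies in the jump set of the limit solution. Since shocks only merge, it is the corresponding curve of that solution. So the gaps, and hence the times $t_i$, depend continuously on $\lambda$.

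The map $\lambda\mapsto(t_i/\sum_kt_k)_i$ is thus a continuous self-map of the simplex that sends each face into itself. Such a map is onto, by Brouwer's theorem. At a preimage of the barycenter all the $t_i$ are equal and positive, so the $m$ shocks meet at one point.

By Lemma 1(i), their strengths at the collision tend to $1/m$ as $\eta\to0$. Hence $c^\pm\to\sum_{j=1}^m(2j-1)^{-1}$. ∎
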